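\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\title{Small lifts of individual matrices and the exceptions to optimal lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the exceptional set in Sarnak's optimal lifting conjecture for $\SL(n,\Z)$ in large rank and for arbitrary moduli $q$. Every $g\in\SL(n,\Z/q\Z)$ has a lift of norm at most $Hq^{1+\eta}$ unless, modulo some divisor $d\geq H$ of $q$, a unit multiple of $g^{-1}$ is the sum of a matrix with entries at most $d/H$ and a matrix of rank $O(\eta^{-2})$. For prime $q$ we prove a converse, up to perturbations of bounded rank. The proof is constructive. It gives a deterministic polynomial time algorithm that lifts almost every $g$ with exponent $1+2/\sqrt n+O(n^{-3/2})$, in place of the exponent $2$ of Kamber and Varj\'u.
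\end{abstract}

\maketitle

\section{Introduction}

Optimal lifting is one of the main arithmetic consequences of Sarnak's density hypothesis. It states that almost every element of $\SL_n(\Z/q\Z)$ is the reduction of a matrix in $\SL_n(\Z)$ of norm at most $q^{1+1/n+\epsilon}$, and no smaller exponent is possible. It was proved by Sarnak \cite{Sa} for $n=2$, by Assing--Blomer \cite{AB} and Jana--Kamber \cite{JK} for squarefree $q$, and by Assing--Blomer--Nelson \cite{ABN} in general.

The spectral proofs bound a variance. They do not say whether a given matrix has a small lift, or how to find one. For individual matrices the record is due to Kamber and Varj\'u \cite{KV}, who construct a lift of norm $O(q^2\log q)$. They also show that for every $q$ some matrices require norm $q^{2-\epsilon}$, a phenomenon that Sarnak calls big holes. Any improvement of the exponent $2$ must therefore distinguish between matrices. In this paper we make this distinction. For large $n$ we cover almost the whole range of exponents between $1$ and $2$, and we show that, up to perturbations of bounded rank, all holes have the shape found in \cite{KV}.

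\subsection{Statement of the main results}
We write $\|\cdot\|$ for the largest absolute value of an entry. For $g\in\SL_n(\Z/q\Z)$ we put
\[
\rho(g):=\min\{\|\gamma\| : \gamma\in\SL_n(\Z),\ \gamma\equiv g \pmod q\}.
\]

\begin{theorem}\label{th_main}
Let $n\geq3$ and $0<\eta\leq1$. Let $q$ be any integer that is sufficiently large in terms of $n$ and $\eta$. For every $g\in\SL_n(\Z/q\Z)$ and every $H\geq1$, at least one of the following holds.
\begin{enumerate}
\item[(i)] We have $\rho(g)\leq Hq^{1+\eta}$.
\item[(ii)] There are a divisor $d\geq H$ of $q$, an integer $t$ coprime to $d$ and matrices $B,L\in\Mat_n(\Z)$ such that
\[
tg^{-1}\equiv B+L\pmod d,\qquad \|B\|\leq d/H,\qquad \rank L\leq1000\,\eta^{-2}.
\]
\end{enumerate}
If \textup{(ii)} fails, a randomized algorithm finds a lift as in \textup{(i)} in expected time polynomial in $\log q$.
\end{theorem}

\begin{rem}
The bound for the rank does not depend on $n$, so that (ii) is a strong restriction when $n$ is large in terms of $\eta$. For $H=q^\eta$ it then holds only for a proportion $O(q^{-\eta n^2/2})$ of all $g$, see \eqref{eq_count}. Every other matrix has a lift of norm at most $q^{1+2\eta}$.
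\end{rem}

Alternative (ii) describes an actual obstruction, and its dependence on $H$ is the right one.

\begin{theorem}\label{th_conv}
Let $q$ be prime, $1\leq H\leq q$ and $g\in\SL_n(\F_q)$. Suppose that $tg^{-1}\equiv B+L\pmod q$ with $q\nmid t$, $\|B\|\leq q/H$ and $\rank L\leq r$. Then for each $1\leq k\leq n$ there is $g'\in\SL_n(\F_q)$ with
\[
\rank(g'-g)\leq 2r+k,\qquad \rho(g')\gg_n Hq^{1-2/k}.
\]
\end{theorem}

Theorem~\ref{th_main} rests on an explicit bound that holds for every matrix. For $2\leq b<n$, let $\mathcal L_b(g)\subseteq\Z^n$ be the lattice generated by $q\Z^n$ and the first $n-b$ columns of $g$. It has index $q^b$. Let $\mu_b(g)$ be its last successive minimum.

\begin{theorem}\label{th_lift}
Let $2\leq b<n$ and let $q\geq2$ be arbitrary. There is a constant $C$, depending only on $n$, such that every $g\in\SL_n(\Z/q\Z)$ satisfies
\[
\rho(g)\ll_n q^{1+1/b}\,\mu_b(g)\,(\log q)^C.
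\]
A lift of this size can be computed deterministically in time polynomial in $\log q$, without factoring $q$.
\end{theorem}

Lattice reduction computes $\mu_b(g)$ up to a constant, so the bound is easy to evaluate for any given $g$. The typical size of $\mu_b(g)$ is $q^{b/n}$.

\subsection{The methods}
A spectral count of the lifts of $g$ of norm at most $R$ has a main term of size about $R^{n^2-n}/q^{n^2-1}$. If the tempered spectrum is estimated in absolute value, the error is about $R^{(n^2-n)/2}$. This approach therefore stops at the exponent $2+2/n$, even under the Ramanujan conjecture. We use the geometry of numbers instead.

Our starting point is the construction of Sarnak \cite{Sa} and Kamber--Varj\'u \cite{KV}. It lifts $n-1$ columns with entries of size $q$ and needs size $q^2$ for the last one. We arrange that the expensive vector is not a column of the lift $\gamma$, but a combination
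\[
\gamma u,\qquad u=(0,\dots,0,1,K,\dots,K^{b-1})^{\top},\qquad K\approx q^{1/b},
\]
of $b$ columns. A vector of size $q^2$ can be expanded in base $K$ with digits of size $qK$ in prescribed compatible classes modulo $q$. These digits will be the last $b$ columns.

The difficulty is that the determinant is not linear when $b$ columns move at once. We therefore look for $\gamma$ in a coset of a parabolic subgroup that depends on $g$. More precisely, $\gamma$ will map the span of $u$ and the first $n-b$ unit vectors onto a lattice $F$ with a basis of length about $\mu_b(g)$. The digit expansion takes place in the unipotent radical and does not affect the determinant. The second diagonal block again has entries of size $q^2$. This is harmless, because $\Z^n/F$ has generators that are shorter than the basis of $F$ by a factor $q$.

To deduce Theorem~\ref{th_main}, we apply this construction to many small unipotent translates of $g$. If it fails for most of them, then a Bohr set attached to a multiple of $g^{-1}$ is unusually dense. The inverse theorem of Section~\ref{sec_inv} turns this into alternative (ii).

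Sardari \cite{Sr} obtained strong approximation with optimal exponent for quadrics in at least five variables. A relation between the lifting exponent of special points on spheres and an associated lattice is studied in \cite{HMSSZ}. Our arguments do not use these works.

\subsection{Applications}
We first obtain an algorithm for typical matrices. Put
\[
\kappa_n:=1+\min_{2\leq b<n}\Big(\frac1b+\frac bn\Big)=1+\frac2{\sqrt n}+O(n^{-3/2}).
\]
We have $\kappa_n<2$ for all $n\geq5$, and for instance $\kappa_{100}=6/5$.

\begin{cor}[Efficient lifting]\label{cor_alg}
Let $n\geq3$, $q\geq2$ and $\epsilon>0$. A deterministic polynomial time algorithm returns a lift of norm $O_{n,\epsilon}(q^{\kappa_n+\epsilon})$ for all but a proportion $O_n(q^{-\epsilon})$ of the elements of $\SL_n(\Z/q\Z)$.
\end{cor}

Since Theorem~\ref{th_lift} is pointwise, it also applies to very thin families.

\begin{cor}[Cosets of the torus]\label{cor_torus}
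Let $q$ be prime, $2\leq b<n$ and $\epsilon>0$. For every $g\in\SL_n(\F_q)$, all but a proportion $O_{n}(q^{-\epsilon})$ of the diagonal matrices $a\in\SL_n(\F_q)$ satisfy
\[
\rho(ag)\ll_{n,\epsilon}q^{1+\frac1b+\frac b{n-b+1}+\epsilon}.
\]
In particular, any $n$ independent lines in $\F_q^n$ are generated by the columns of a matrix in $\SL_n(\Z)$ of norm $\ll_n q^{1+2/\sqrt n+O(1/n)}$.
\end{cor}

There are $\asymp q^{n^2-n}$ such tuples of lines, so by \eqref{eq_DRS} the last exponent is at least $1$. Thus for this action of $\SL_n(\Z)$ the worst case exponent tends to the pigeonhole bound as $n\to\infty$. Corollary~\ref{cor_torus} cannot follow from an estimate for the number of exceptional matrices. Indeed, a coset of the torus has fewer than $q^{n-1}$ elements, while for large $n$ the exceptional set is much bigger.

\begin{cor}[Size of the exceptional set]\label{cor_size}
Let $n\geq3$, $1<\theta<2$ and $\epsilon>0$. There is an absolute constant $C$ such that for all sufficiently large $q$ we have
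\[
q^{(2-\theta)(n^2-n)-\epsilon}\leq\#\{g\in\SL_n(\Z/q\Z):\rho(g)>q^\theta\}\leq q^{(2-\theta)n^2+Cn^{5/3}}.
\]
\end{cor}

\subsection{Odds and ends}
Our results fall short of a complete solution in the following respects.
\begin{enumerate}
\item The exponent $\kappa_n$ has the same limit as the optimal exponent $1+1/n$, but it is larger for every $n$. For $n\leq4$ we do not improve on \cite{KV}, and Theorem~\ref{th_main} has content only when $n$ is large in terms of $\eta$.
\item We do not know whether the term $L$ in Theorem~\ref{th_main} can be omitted.
\item The passage from $g$ to $g'$ in Theorem~\ref{th_conv} is necessary, as the identity matrix shows. We do not determine $\rho(g)$ for each matrix that satisfies (ii).
\end{enumerate}

\subsection{Notation}
Implied constants and the degrees of polynomial running times may depend on $n$, and on $\epsilon$ where it occurs. We write $X\lesssim Y$ if $X\ll Y(\log 2q)^C$ for some $C=C(n)$. The Euclidean norm is $|\cdot|$, and $e_1,e_2,\dots$ are the standard unit vectors. For a real vector or matrix $x$, let $\langle x\rangle$ be the largest distance of an entry from the nearest integer. We will often use the inequality
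\begin{equation}\label{eq_submult}
\rho(g\beta)\leq n\|\beta\|\rho(g),\qquad\beta\in\SL_n(\Z).
\end{equation}

\section{Properties of lattices and lifts}

We begin with some standard facts. Let $\mathcal M\subseteq\R^k$ be a lattice of full rank with successive minima $\lambda_1\leq\dots\leq\lambda_k$. By \cite[Theorem 2.1]{Ba}, the dual lattice contains a nonzero vector of length at most $k/\lambda_k$. If $\mathcal M\subseteq\Z^k$, a basis of vectors of length $O_k(\lambda_k)$ can be computed in polynomial time \cite{LLL}. Moreover, see \cite[Chapter 12]{Da},
\begin{equation}\label{eq_points}
\#\{v\in\mathcal M:|v|\leq X\}\asymp_k\prod_{i=1}^k\max(1,X/\lambda_i).
\end{equation}
This remains true if the ball and the minima are both taken with respect to a weighted maximum norm. Finally, by \cite[Example 1.6]{DRS} we have
\begin{equation}\label{eq_DRS}
\#\{\gamma\in\SL_n(\Z):\|\gamma\|\leq R\}\asymp R^{n^2-n},\qquad R\geq1.
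\end{equation}

The first lemma allows us to treat composite moduli.

\begin{lemma}\label{lm_coprime}
Let $x_0,\dots,x_m\in(\Z/q\Z)^l$, and suppose that no prime $p\mid q$ divides all of these vectors. Then there are integers $0\leq k_i\ll(\log2q)^2$ such that $x_0+k_1x_1+\dots+k_mx_m$ is nonzero modulo every prime $p\mid q$.
\end{lemma}

\begin{proof}
Let $q'$ be the product of the primes $p\mid q$ that do not divide both $x_0$ and $x_1$. For each $p\mid q'$ there is at most one class $k\bmod p$ for which $p$ divides $x_0+kx_1$. By Iwaniec's bound for the Jacobsthal function \cite{Iw}, every interval of length $C(\log2q')^2$ contains an integer coprime to $q'$, where $C$ is absolute. By the Chinese remainder theorem, some $0\leq k_1\ll(\log 2q)^2$ avoids all the excluded classes. The vectors $x_0+k_1x_1,x_2,\dots,x_m$ satisfy the hypothesis, and we conclude by induction on $m$.
\end{proof}

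\begin{lemma}[Kamber--Varj\'u]\label{lm_KV}
Let $2\leq k\leq n$, $1\leq j\leq k$ and $h\in\SL_k(\Z/q\Z)$. Then $h$ has a lift to $\SL_k(\Z)$ whose $j$-th column has length $\lesssim q^2$ and whose other columns have length $\lesssim q$. Such a lift can be computed in polynomial time.
\end{lemma}

\begin{proof}
After multiplying by a signed permutation matrix we may take $j=k$. Up to transposition, the existence statement is the refined form of \cite[Theorem 1.3]{KV} given in \cite[Section 1.1]{KV}, with the bounds $O(q^2\log q)$ and $O(q\log q)$.

For the algorithm, we run through the $\lesssim1$ candidates for the first $k-1$ columns until we find $v_1,\dots,v_{k-1}$ with coprime maximal minors. We then solve $\det(v_1,\dots,v_{k-1},v)=1$. Since $\det h=1$, we can add an integral combination of the $v_i$ to make $v$ congruent to the last column of $h$. Finally we reduce $v$ modulo $q\sum\Z v_i$. As $v$ has distance at most $1$ from $\sum\R v_i$, the result has length $\lesssim q^2$.
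\end{proof}

From now on $2\leq b<n$ and $c:=n-b$. The next lemma provides the basis in which our lifts will be block triangular.

\begin{lemma}\label{lm_basis}
Let $g\in\SL_n(\Z/q\Z)$ and $\mu=\mu_b(g)$. One can compute in polynomial time a matrix $Q=(f_1,\dots,f_n)\in\SL_n(\Z)$ with the following properties.
\begin{enumerate}
\item Modulo $q$, the vectors $f_1,\dots,f_c$ have the same span as the first $c$ columns of $g$.
\item We have $|f_j|\lesssim\mu$ for $j\leq c$.
\item With $V=\R f_1+\dots+\R f_c$, we have $\dist(f_i,V)\lesssim\mu/q$ for $i>c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mathcal L=\mathcal L_b(g)$ and let $\pi\colon\mathcal L\to\mathcal L/q\Z^n\cong(\Z/q\Z)^c$ be the projection. We start with a basis $\ell_1,\dots,\ell_n$ of $\mathcal L$ with $|\ell_i|\ll\mu$.

Suppose that $j\leq c$ and that $\pi(\ell_1),\dots,\pi(\ell_{j-1})$ are linearly independent modulo every prime $p\mid q$. Since $\pi$ is onto, no such prime divides all of
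\[
x_i=\pi(\ell_1)\wedge\dots\wedge\pi(\ell_{j-1})\wedge\pi(\ell_{j+i}),\qquad0\leq i\leq n-j.
\]
We take $k_i$ as in Lemma~\ref{lm_coprime} and replace $\ell_j$ by $\ell_j+\sum_{i\geq1}k_i\ell_{j+i}$. Then $\pi(\ell_1),\dots,\pi(\ell_j)$ are independent modulo every $p\mid q$. After $c$ steps we have a basis of $\mathcal L$ with $|\ell_i|\lesssim\mu$ such that $\pi(\ell_1),\dots,\pi(\ell_c)$ is a basis of $(\Z/q\Z)^c$.

Put $f_j=\ell_j$ for $j\leq c$. For $i>c$ we subtract from $\ell_i$ an integral combination of $\ell_1,\dots,\ell_c$ to obtain an element $qf_i$ of $\ker\pi=q\Z^n$. Properties (1)--(3) follow. Moreover
\[
|\det Q|=q^{-b}|\det(\ell_1,\dots,\ell_n)|=q^{-b}[\Z^n:\mathcal L]=1,
\]
and we change the sign of $f_n$ if necessary.
\end{proof}

We will bound $\mu_b(g)$ by duality.

\begin{lemma}\label{lm_dual}
For every $g\in\SL_n(\Z/q\Z)$ there are row vectors $\alpha\in(\Z/q\Z)^b$ and $\xi\in\Z^n\setminus\{0\}$ with
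\[
\xi\equiv(0,\alpha)g^{-1}\pmod q,\qquad\|\xi\|\leq nq/\mu_b(g).
\]
\end{lemma}

\begin{proof}
The dual of $\mathcal L_b(g)$ consists of the vectors $\xi/q$ with $\xi\in\Z^n$ such that the first $c$ entries of $\xi g$ vanish modulo $q$. It contains a nonzero vector of length at most $n/\mu_b(g)$.
\end{proof}

\section{The lifting estimate}

In this section we prove Theorem~\ref{th_lift}. Put $\mu=\mu_b(g)$ and
\[
K=\lceil q^{1/b}\rceil,\qquad u=\sum_{i=1}^bK^{i-1}e_{c+i},\qquad U=(e_1,\dots,e_c,u,e_{c+2},\dots,e_n)\in\SL_n(\Z).
\]

\subsection{Choosing the parabolic}
Let $Q$ and $V$ be as in Lemma~\ref{lm_basis}. By property (1),
\[
Q^{-1}gU=\begin{pmatrix}g_1&*\\0&g_2\end{pmatrix}
\]
with diagonal blocks of sizes $c$ and $b$. Put $\nu=\det g_1$. The matrix $g_2\diag(\nu,1,\dots,1)$ has determinant $1$. By Lemma~\ref{lm_KV} it has a lift $N\in\SL_b(\Z)$ whose \emph{second} column has length $\lesssim q^2$ and whose other columns have length $\lesssim q$.

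We replace $Q$ by $Q\diag(I_c,N)$ and continue to call its columns $f_1,\dots,f_n$. This turns $g_2$ into $\diag(\nu^{-1},1,\dots,1)$. By property (3) and the bounds for $N$, we now have
\begin{equation}\label{eq_dist}
\dist(f_{c+2},V)\lesssim q\mu,\qquad\dist(f_{c+i},V)\lesssim\mu\quad(1\leq i\leq b,\ i\neq2).
\end{equation}
Next we reduce $f_{c+1}$ modulo $\Z f_1+\dots+\Z f_c$. This affects only the upper right block of $Q^{-1}gU$, and it gives
\begin{equation}\label{eq_short}
|f_j|\lesssim\mu\qquad(1\leq j\leq c+1).
\end{equation}
Regrouping into blocks of sizes $c+1$ and $b-1$, we obtain
\begin{equation}\label{eq_block}
Q^{-1}gU=\begin{pmatrix}h&*\\0&I_{b-1}\end{pmatrix},\qquad h=\begin{pmatrix}g_1&*\\0&\nu^{-1}\end{pmatrix}\in\SL_{c+1}(\Z/q\Z).
\end{equation}
We put $F=\Z f_1+\dots+\Z f_{c+1}$.

\subsection{A linear family of lifts}
By Lemma~\ref{lm_KV}, $h$ has a lift $M\in\SL_{c+1}(\Z)$ whose last column has length $\lesssim q^2$ and whose other columns have length $\lesssim q$. Define vectors in $F$ by
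\[
(v_1,\dots,v_c,w)=(f_1,\dots,f_{c+1})M.
\]
By \eqref{eq_short} we have
\begin{equation}\label{eq_first}
|v_1|,\dots,|v_c|\lesssim q\mu,\qquad|w|\lesssim q^2\mu.
\end{equation}
By \eqref{eq_block} we have $v_j\equiv ge_j$ and $w\equiv gu$ modulo $q$. Also, for $2\leq i\leq b$ there are $\phi_i\in F$ with $ge_{c+i}\equiv f_{c+i}+\phi_i\pmod q$.

Now take \emph{arbitrary} vectors
\begin{equation}\label{eq_coset}
v_{c+i}\in f_{c+i}+\phi_i+qF\qquad(2\leq i\leq b),
\end{equation}
and put
\begin{equation}\label{eq_gamma}
v_{c+1}=w-\sum_{i=2}^bK^{i-1}v_{c+i},\qquad\gamma=(v_1,\dots,v_n).
\end{equation}
Then $\gamma u=w$, so that
\[
\gamma U=(v_1,\dots,v_c,w,v_{c+2},\dots,v_n)=Q\begin{pmatrix}M&*\\0&I_{b-1}\end{pmatrix}.
\]
The first equality shows that $\gamma\equiv g\pmod q$, and the second that $\det\gamma=1$. It remains to make a good choice in \eqref{eq_coset}.

\subsection{Completion of the proof}
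Write $v=v^{\parallel}+v^{\perp}$ for the orthogonal decomposition with respect to the real span $F_\R\supseteq V$ of $F$.

The orthogonal components do not depend on the choice in \eqref{eq_coset}. By \eqref{eq_dist} we have $|v_{c+2}^\perp|\lesssim q\mu$ and $|v_{c+i}^\perp|\lesssim\mu$ for $i\geq3$. Since $w^\perp=0$ and $K^{b-1}\ll q$, we get from \eqref{eq_gamma} that
\[
|v_{c+1}^\perp|\lesssim Kq\mu+K^{b-1}\mu\ll Kq\mu.
\]
This is the reason for placing the long column of $N$ in second position.

We turn to the parallel components. By \eqref{eq_short}, every point of $F_\R$ lies within distance $\lesssim q\mu$ of any given coset of $qF$ in $F_\R$. Put $w_b=w$. For $i=b,b-1,\dots,2$ in turn, we choose $v_{c+i}$ in \eqref{eq_coset} with
\[
|v_{c+i}^\parallel-K^{1-i}w_i|\lesssim q\mu,
\]
and we set $w_{i-1}=w_i-K^{i-1}v_{c+i}^\parallel$. Then $|w_i|\lesssim K^iq\mu$ for all $1\leq i\leq b$. For $i<b$ this holds by construction, and for $i=b$ it follows from \eqref{eq_first} and $K^b\geq q$. Hence $|v_{c+i}^\parallel|\lesssim Kq\mu$ for $2\leq i\leq b$. The same bound holds for $v_{c+1}^\parallel=w_1$.

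Together with \eqref{eq_first} this gives $\|\gamma\|\lesssim Kq\mu\ll q^{1+1/b}\mu$, as required. Apart from Lemmas~\ref{lm_KV} and~\ref{lm_basis}, we have used only rational linear algebra and rounding. The integers in Lemma~\ref{lm_coprime} are found by trying all $\lesssim1$ possibilities and computing a greatest common divisor with $q$. So the construction runs in deterministic polynomial time and needs no factorization. \qed

\section{The inverse theorem for dense Bohr sets}\label{sec_inv}

The goal of this section is the following result, in which all vectors are rows. The essential point is that the rank is bounded independently of the size of the matrix.

\begin{prop}\label{pro_bohr}
Let $1\leq s\leq c\leq n$ be integers, let $T$ be an integer that is sufficiently large in terms of $n$, and let $0<\delta\leq1/(3T)$. Let $\Theta$ be a real $c\times n$ matrix, and suppose that
\[
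S=\{z\in\Z^c:\|z\|\leq T,\ \langle z\Theta\rangle\leq\delta\}
\]
has at least $T^{c-s}$ elements. Then there are an integer $1\leq m\leq T$ and a matrix $A\in\Mat_c(\Z)$ with
\[
\rank A\leq7s,\qquad\langle(mI_c-A)\Theta\rangle\ll T^3\delta.
\]
\end{prop}

The first step of the proof compares lattice point counts at two scales, as in Davenport's shrinking lemma \cite[Chapter 12]{Da}. A related bound for the rank of a Bohr set of small radius appears in \cite[Section 3]{KV}.

\begin{proof}
\emph{Step 1: short generators.} Consider the lattice
\[
\mathcal M=\{(z,\xi)\in\Z^c\times\R^n:\xi\in z\Theta+\Z^n\}
\]
with the norm $\max(\|z\|,T\delta^{-1}\|\xi\|)$. Its successive minima $\lambda_i$ are at least $1$. Let $k$ be the number of $\lambda_i\leq T$ and put $\Lambda=\lambda_1\cdots\lambda_k$.

There are at least $T^{c-s}$ points of norm at most $T$. A point of norm at most $T^2$ has $\|\xi\|\leq1/3$ and is therefore determined by $z$, so there are $O(T^{2c})$ such points. By \eqref{eq_points} we obtain $T^k/\Lambda\gg T^{c-s}$ and $T^{2k}/\Lambda\ll T^{2c}$, that is,
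\[
T^{2(k-c)}\ll\Lambda\ll T^{k-c+s}.
\]
As $T$ is large, this forces $k\leq c+s$, and hence
\begin{equation}\label{eq_Lambda}
\Lambda\ll T^{2s}.
\end{equation}

Let $z_1,\dots,z_k$ be the first components of linearly independent vectors that attain $\lambda_1,\dots,\lambda_k$. Then $z_i\in S$ and $\|z_i\|\leq\lambda_i$, and the real span of the $z_i$ contains $S$. A subspace of dimension $j$ contains at most $(2T+1)^j$ integer vectors with $\|z\|\leq T$. So this span has dimension at least $c-s$.

\smallskip
\emph{Step 2: a sublattice of small index.} From the list $z_1,\dots,z_k,e_1/T,\dots,e_c/T$ we choose $c$ vectors for which the absolute value $\Delta$ of the determinant is maximal. Say these are the $z_i$ with $i\in I$ and the $e_j/T$ with $j\in J$. A maximal independent set of the $z_i$ can be completed to a basis of $\R^c$ by at most $s$ unit vectors. Hence $\Delta\geq T^{-s}$.

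Let $\mathcal A\subseteq\Z^c$ be the lattice with basis $z_i$ ($i\in I$) and $e_j$ ($j\in J$), and let $D$ be its index. Hadamard's inequality and \eqref{eq_Lambda} give
\[
T^{|J|-s}\leq T^{|J|}\Delta=D\ll T^{2s},
\]
so that $|J|\leq3s$. By Cramer's rule and the maximality of $\Delta$, each $e_l/T$ has coordinates of absolute value at most $1$ with respect to the chosen vectors. It follows that every $a\in\mathcal A$ can be written as
\begin{equation}\label{eq_coeff}
a=\sum_{i\in I}n_iz_i+\sum_{j\in J}n_j'e_j,\qquad n_i,n_j'\in\Z,\quad|n_i|\leq cT\|a\|.
\end{equation}

\smallskip
\emph{Step 3: generators of the quotient.} Write $\Z^c/\mathcal A\cong\bigoplus_i\Z/D_i\Z$ with $D_1\mid\dots\mid D_c$. Let $m$ be the largest $D_i$ that does not exceed $T$, and $m=1$ if there is none. Then $m$ annihilates the summands with $D_i\leq T$.

In a summand with $D_i>T$, every element is a combination of $1,T,\dots,T^{l_i-1}$ with coefficients in $\{0,\dots,T-1\}$, where $l_i=\lceil\log_TD_i\rceil\leq2\log_TD_i$. The total number of these generators is at most $2\log_TD<4s+1$. We represent them by at most $4s$ vectors $y_1,y_2,\ldots\in\Z^c$. After reduction modulo the basis of $\mathcal A$, these have norm at most $cT$.

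For each $l\leq c$ we can now write $me_l=a_l+a_l'$, where $a_l\in\mathcal A$ and $a_l'$ is a combination of $y_1,y_2,\dots$ with coefficients in $\{0,\dots,T-1\}$. In particular $\|a_l\|\ll T^2$. By \eqref{eq_coeff},
\[
me_l=\sum_{i\in I}n_{li}z_i+A_l,\qquad n_{li}\in\Z,\quad n_{li}\ll T^3,
\]
where $A_l$ is an integral combination of $y_1,y_2,\dots$ and the $e_j$ with $j\in J$. The matrix $A$ with rows $A_l$ has rank at most $7s$. Since $\langle z_i\Theta\rangle\leq\delta$, the proposition follows.
\end{proof}

\section{The obstruction modulo $q^2$}

We now prove Theorem~\ref{th_conv}. The obstruction is a linear congruence that comes from the tangent space of $\SL_n$. It is due to Sarnak \cite{Sa} and Kamber--Varj\'u \cite[Lemma 2.1]{KV}, who use it for diagonal matrices.

\begin{lemma}\label{lm_trace}
Let $\tau\in\Z$ be coprime to $q$, and let $B\in\Mat_n(\Z)$ satisfy $\det B\equiv\tau^n\pmod{q^2}$. Then every lift $\gamma$ of $\tau B^{-1}\in\SL_n(\Z/q\Z)$ satisfies $\tr(B\gamma)\equiv n\tau\pmod{q^2}$.
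\end{lemma}

\begin{proof}
Write $B\gamma=\tau I_n+qX$. Taking determinants gives $\tau^n\equiv\tau^n+q\tau^{n-1}\tr X\pmod{q^2}$. Hence $q\mid\tr X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_conv}]
We may assume that $q\geq4n$. Choose $\tau\equiv t\pmod q$ with $|n\tau-q^2/2|\leq nq$. Then $n\tau$ has distance at least $q^2/4$ from $q^2\Z$. We will modify $B$ so that Lemma~\ref{lm_trace} applies.

Modulo $q$, the matrix $B$ has rank at least $n-r$. Choose a maximal square submatrix that is invertible modulo $q$. Its Schur complement vanishes modulo $q$. So if we add an identity matrix in the complementary rows and columns, we obtain a matrix $B_1$ that is invertible modulo $q$. It satisfies $\|B_1\|\leq2q/H$ and $\rank(B_1-B)\leq r$.

Choose $0\leq D<q^2$ with $D\det B_1\equiv\tau^n\pmod{q^2}$. Put $K=\lceil q^{2/k}\rceil$ and write $D=\sum_{i=1}^kd_iK^{i-1}$ with $0\leq d_i<K$. Let $M$ be the $k\times k$ matrix with rows $Ke_i-e_{i+1}$ for $i<k$ and last row $(d_1,\dots,d_k)$. Adding $K^{i-1}$ times the $i$-th column to the first, for all $i\geq2$, shows that $\det M=D$. Thus $B_2=\diag(M,I_{n-k})B_1$ satisfies
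\[
\det B_2\equiv\tau^n\pmod{q^2},\qquad\|B_2\|\ll q^{1+2/k}/H,\qquad\rank(B_2-B)\leq r+k.
\]

Put $g'=\tau B_2^{-1}\in\SL_n(\F_q)$. Then $t(g'^{-1}-g^{-1})\equiv B_2-B-L$ has rank at most $2r+k$, and so does $g'-g=g'(g^{-1}-g'^{-1})g$. By Lemma~\ref{lm_trace}, every lift $\gamma$ of $g'$ satisfies
\[
n^2\|B_2\|\,\|\gamma\|\geq|\tr(B_2\gamma)|\geq q^2/4.
\]
This gives $\|\gamma\|\gg Hq^{1-2/k}$.
\end{proof}

\section{The endgame}

\begin{proof}[Proof of Theorem~\ref{th_main}]
If $H>q$, then Lemma~\ref{lm_KV} produces a lift as in (i). If $H\leq q$ and $n\leq1000\eta^{-2}$, then (ii) holds with $d=q$, $t=1$ and $B=0$. So we assume that $n>1000\eta^{-2}$, and we put
\[
b=\lceil7/\eta\rceil,\qquad c=n-b,\qquad s=b^2+1,\qquad T=\lceil q^{1/b}\rceil,\qquad\delta=\frac1{HT^4}.
\]
Then $b\geq7$ and $15b^2\leq1000\eta^{-2}<n$. In particular $s\leq c$.

For a $b\times c$ matrix $Z$ with entries in $\{0,\dots,T-1\}$, let
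\begin{equation}\label{eq_P}
P_Z=\begin{pmatrix}I_c&0\\-Z&I_b\end{pmatrix}.
\end{equation}
We call $Z$ \emph{good} if $\mu_b(gP_Z)\leq n/\delta$, and \emph{bad} otherwise. If $Z$ is good, we lift $gP_Z$ by Theorem~\ref{th_lift} and multiply by $P_Z^{-1}$. This gives a lift of $g$ of norm
\[
\lesssim Tq^{1+1/b}\delta^{-1}\ll Hq^{1+6/b},
\]
which is at most $Hq^{1+\eta}$ for large $q$. If at least half of all $Z$ are good, then (i) holds, and random sampling finds such a lift in expected polynomial time. We assume from now on that at least half of all $Z$ are bad, and we prove (ii).

By Lemma~\ref{lm_dual}, for each bad $Z$ there are $\alpha\in(\Z/q\Z)^b$ and $\xi\in\Z^n\setminus\{0\}$ with
\[
\xi\equiv\alpha(Z,I_b)g^{-1}\pmod q,\qquad\|\xi\|\leq\delta q.
\]
One value of $\alpha$ occurs for a set $\mathcal Z$ of at least $\frac12T^{bc}q^{-b}$ matrices $Z$. Let $d_0$ be its additive order, and write $\alpha=(q/d_0)\alpha_0$, where the entries of $\alpha_0$ generate $\Z/d_0\Z$. Since $\xi$ is nonzero and divisible by $q/d_0$, we have
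\begin{equation}\label{eq_d0}
\delta d_0\geq1.
\end{equation}
Fix an integer representative of $\alpha_0$ and an integer matrix $G\equiv g^{-1}\pmod q$. Then
\begin{equation}\label{eq_near}
\langle\alpha_0(Z,I_b)G/d_0\rangle\leq\delta\qquad(Z\in\mathcal Z).
\end{equation}

By Lemma~\ref{lm_coprime}, applied modulo $d_0$, there is a column vector $y\in\Z^b$ with $\|y\|\lesssim1$ such that $t_0=\alpha_0y$ is coprime to $d_0$. Consider all pairs $(Z,z)$ with $Z\in\mathcal Z$ and a row vector $z\in\{0,\dots,T-1\}^c$. The matrix $Z-yz$ takes $\lesssim T^{bc}$ values. So one value $Z_0$ is taken by $\gtrsim T^cq^{-b}$ pairs, and these have distinct $z$. For large $q$ their number is at least $T^{c-s}$. We insert $Z=Z_0+yz$ in \eqref{eq_near} and subtract one of the resulting relations from all of them. This yields at least $T^{c-s}$ vectors $z\in\Z^c$ with
\[
\|z\|\leq T,\qquad\langle z\Theta\rangle\leq2\delta,
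\]
where $\Theta$ consists of the first $c$ rows of $t_0G/d_0$.

We apply Proposition~\ref{pro_bohr} with $2\delta$ in place of $\delta$, and we obtain $m\leq T$ and $A$. Put $L_0=t_0\diag(A,mI_b)G$ and $r_0=7s+b$. Then there is $B_0\in\Mat_n(\Z)$ with
\[
mt_0G\equiv B_0+L_0\pmod{d_0},\qquad\|B_0\|\ll T^3\delta d_0,\qquad\rank L_0\leq r_0.
\]

It remains to remove the common factor $e=(m,d_0)\leq T$. Write $L_0=XY$ with integer matrices of sizes $n\times r_0$ and $r_0\times n$. Let $L_1$ be the product obtained by replacing the entries of $X$ and $Y$ with their least non-negative residues modulo $e$. Then $\|L_1\|\ll T^2$ and $L_1\equiv L_0\equiv-B_0\pmod e$. Put
\[
d=\frac{d_0}e,\qquad t=\frac{mt_0}e,\qquad B=\frac{B_0+L_1}e,\qquad L=\frac{L_0-L_1}e.
\]
These are integral, $t$ is coprime to $d$, and $tg^{-1}\equiv B+L\pmod d$. By \eqref{eq_d0} we have $d\geq HT^3$ and
\[
\|B\|\ll\frac{T^3\delta d_0+T^2}e\ll T^3\delta d=\frac d{HT}.
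\]
Hence $\|B\|\leq d/H$ for large $q$. Finally $\rank L\leq2r_0=14b^2+2b+14\leq15b^2$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_alg}]
Let $0<R<q$. By Lemma~\ref{lm_dual}, if $\mu_b(g)>nq/R$, then there is a nonzero $\xi\in\Z^n$ with $\|\xi\|\leq R$ such that the first $c$ entries of $\xi g$ vanish modulo $q$.

The number of nonzero $\xi$ with $\|\xi\|\leq R$ and additive order $d$ modulo $q$ is $O((Rd/q)^n)$. For such $\xi$ and random $g$, the vector $\xi g$ is uniformly distributed among the $\gg d^n$ vectors of order $d$. So its first $c$ entries vanish with probability $O(d^{b-n})$. As $b\geq2$, the proportion of $g$ with $\mu_b(g)>nq/R$ is
\[
\ll(R/q)^n\sum_{d\mid q}d^b\ll(R/q)^nq^b.
\]
We take $R=q^{1-b/n-\epsilon/2}$ and apply Theorem~\ref{th_lift} with the best value of $b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_torus}]
We may assume that $q>D:=b\binom nb$. Over $\overline{\F}_q$, the row spaces of the matrices $(Z,I_b)g^{-1}$ are Zariski dense in the Grassmannian. So each $b\times b$ minor of $(Z,I_b)g^{-1}$ is a nonzero polynomial in the entries of $Z$. The product of all minors has degree at most $D$, and hence it is nonzero at some $Z$ with entries in $\{0,\dots,D\}$. We fix this $Z$ and define $P_Z$ by \eqref{eq_P}. Then for every $\alpha\neq0$, the vector $\alpha(Z,I_b)g^{-1}$ has at least $n-b+1$ nonzero entries.

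Any $n-1$ diagonal entries of a random $a$ are independent and uniformly distributed in $\F_q^\times$, and $n-b+1\leq n-1$. Let $0<R<q$. For fixed $\alpha\neq0$, the vector $\alpha(Z,I_b)g^{-1}a^{-1}$ therefore has a representative of norm at most $R$ with probability $O((R/q)^{n-b+1})$. By Lemma~\ref{lm_dual}, we have $\mu_b(agP_Z)\leq nq/R$ outside a set of $a$ of proportion $O(q^b(R/q)^{n-b+1})$. We take $R=q^{1-b/(n-b+1)-\epsilon/2}$. The first claim now follows from Theorem~\ref{th_lift} and \eqref{eq_submult}.

For the second claim, choose $g\in\SL_n(\F_q)$ whose rows generate the given lines. The rows of $ag$ generate the same lines. We take $b=\lceil\sqrt n\rceil$ and $\epsilon=1/n$, and we transpose the resulting lift.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_size}]
Put $r=\lfloor1000\eta^{-2}\rfloor$. For given $d\geq H$, there are at most $d\cdot(3d/H)^{n^2}\cdot d^{2rn}$ triples $(t,B,L)$ modulo $d$ as in Theorem~\ref{th_main}(ii). Each of them determines $g$ modulo $d$, which leaves at most $(q/d)^{n^2}$ possibilities for $g$. The number of $g$ that satisfy (ii) is therefore
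\begin{equation}\label{eq_count}
\ll q^{2+2rn}(q/H)^{n^2}.
\end{equation}
The upper bound follows with $\eta=n^{-1/3}$ and $H=q^{\theta-1-\eta}$. It is trivial if this value of $H$ is less than $1$.

For the lower bound, let $0<\epsilon<2-\theta$. By \cite[Theorem 1.2]{KV} there is $g_0\in\SL_n(\Z/q\Z)$ with $\rho(g_0)\gg q^{2-\epsilon/2}$. Let $\beta\in\SL_n(\Z)$ satisfy $\|\beta\|\leq q^{2-\theta-\epsilon}$. For large $q$, \eqref{eq_submult} gives $\rho(g_0\beta^{-1})>q^\theta$, and distinct $\beta$ remain distinct modulo $q$. By \eqref{eq_DRS} there are $\gg q^{(2-\theta-\epsilon)(n^2-n)}$ such $\beta$. Since $\epsilon$ is arbitrary, the lower bound follows.
\end{proof}

\begin{thebibliography}{HMSSZ}

\bibitem[AB]{AB} E. Assing and V. Blomer, \emph{The density conjecture for principal congruence subgroups}, arXiv:2204.08868.

\bibitem[ABN]{ABN} E. Assing, V. Blomer and P. D. Nelson, \emph{Local analysis of the Kuznetsov formula and the density conjecture}, arXiv:2404.05561.

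\bibitem[Ba]{Ba} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. \textbf{296} (1993), 625--635.

\bibitem[Da]{Da} H. Davenport, \emph{Analytic methods for Diophantine equations and Diophantine inequalities}, 2nd ed., Cambridge University Press, 2005.

\bibitem[DRS]{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. \textbf{71} (1993), 143--179.

\bibitem[HMSSZ]{HMSSZ} M. W. Hassan, Y. Mao, N. T. Sardari, R. Smith and X. Zhu, \emph{The diophantine exponent of the $\Z/q\Z$ points of $S^{d-2}\subset S^d$}, arXiv:1811.06831.

\bibitem[Iw]{Iw} H. Iwaniec, \emph{On the problem of Jacobsthal}, Demonstratio Math. \textbf{11} (1978), 225--231.

\bibitem[JK]{JK} S. Jana and A. Kamber, \emph{On the local $L^2$-bound of the Eisenstein series}, arXiv:2210.16291.

\bibitem[KV]{KV} A. Kamber and P. P. Varj\'u, \emph{Lifting all elements in $\SL_n(\Z/q\Z)$}, arXiv:2310.10269.

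\bibitem[LLL]{LLL} A. K. Lenstra, H. W. Lenstra and L. Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982), 515--534.

\bibitem[Sa]{Sa} P. Sarnak, \emph{Letter to S. D. Miller and N. T. Sardari on optimal strong approximation}, 2015.

\bibitem[Sr]{Sr} N. T. Sardari, \emph{Optimal strong approximation for quadratic forms}, arXiv:1510.00462.

\end{thebibliography}

\end{document}
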